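\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DY}{\operatorname{DY}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Davydov--Yetter cohomology of small quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

\subsection{} Let $H$ be a finite dimensional Hopf algebra over $\BC$. For $n\ge1$ let $C^n(H)$ be the centralizer in $H^{\otimes n}$ of the iterated coproduct of $H$, and put $C^0(H)=\BC$. These spaces form a complex with differential
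$$dx=1\otimes x+\sum_{i=1}^n(-1)^i\Delta_i(x)+(-1)^{n+1}x\otimes1,$$
where $\Delta_i$ is the coproduct applied to the $i$-th factor. Its cohomology $\DY^n(H)$ is the {\em Davydov--Yetter cohomology} of the tensor category of $H$-modules (see [Da], [CY]).

The space $\DY^3$ classifies first order deformations of the associativity constraint, with the algebra and the coproduct kept fixed. The obstructions to extending them lie in $\DY^4$. For semisimple $H$ all the groups of positive degree vanish; this is Ocneanu rigidity (see [ENO]).

\subsection{} Much less is known without semisimplicity. Gainutdinov, Haferkamp and Schweigert [GHS] computed all the groups for bosonized exterior algebras. Faitg, Gainutdinov and Schweigert [FGS] identified them in general with relative Ext groups. They also studied low degrees for the restricted quantum $sl_2$ at even roots of unity, most completely at $q=\sqrt{-1}$. To our knowledge the computation in all degrees has remained open for the small quantum $sl_2$, and so has the question whether small quantum groups of higher rank are rigid.

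In this paper we solve both problems at odd roots of unity. The computation rests on Ostrik's idea [Os] of cutting the adjoint representation into blocks by the Casimir element, and separating each block into a projective and a semisimple part. We write the Davydov--Yetter complex in terms of tensor powers of a single block. Autoduality then determines the multiplication on the semisimple part, which is all that we need.

\subsection{} {\bf Main theorem.} {\em Let $\fu$ be the small quantum $sl_2$ at a primitive root of unity of odd order $l\ge3$. Then $\DY^0(\fu)=\BC$, $\DY^1(\fu)=0$, and for every $k\ge1$

(i) $\DY^{2k}(\fu)=0$;

(ii) $\dim\DY^{2k+1}(\fu)=\frac23k(k+1)(k+2)-(2k+1)$.}

Thus the dimensions do not depend on $l$. In degrees $3,5,7,9$ they are $1,11,33,71$.

\subsection{} {\bf Corollary.} {\em (i) Up to gauge equivalence and rescaling, the associativity constraint of $\fu$-modules has exactly one nontrivial first order deformation. It extends to all orders.

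(ii) The algebra $\DY^*(\fu)$ is not finitely generated.}

Indeed, (i) follows from $\dim\DY^3=1$ and $\DY^4=0$. For (ii), the algebra is infinite dimensional, and any product of two classes of positive degree is zero.

\subsection{}\label{thm2} In arbitrary rank we prove the following. The assumptions on the root of unity are listed in \ref{small}.

{\bf Theorem.} {\em (i) For every simple Lie algebra $\fg$ we have $\DY^2(\fu_q(\fg))=0$ and $\DY^3(\fu_q(\fg))\ne0$.

(ii) Let $(H,R)$ be any factorizable Hopf algebra over $\BC$ such that $R_{21}R$ has infinite order. Then the trivial associator of $H$ lies in the closure of the set of associators not gauge equivalent to it. In particular $\DY^3(H)\neq0$.}

We do not determine the dimension of $\DY^3$ in higher rank, and we do not treat even roots of unity.

\subsection{} The spectral sequence of Section 3 is a standard one for smash products (see [Ne] for its multiplicative structure). The exterior algebra that appears in Section 4 agrees with Kerler's conjecture [Ke] that the Hennings theory of $\fu$ contains a homological factor. The associators of Section 6 come from Drinfeld's action of the Galois group [Dr].

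\section{Notations}

\subsection{}\label{assoc} An {\em associator} of $H$ is an invertible element $\Phi\in C^3(H)$ satisfying the pentagon equation. The associators form an affine scheme $\mathcal X$. The group $\mathcal G$ of invertible elements of $C^2(H)$ acts on it by Drinfeld twists,
$$J\cdot\Phi=(1\otimes J)\,\Delta_2(J)\,\Phi\,\Delta_1(J)^{-1}(J\otimes1)^{-1},$$
and its orbits are the gauge equivalence classes. At $\Phi=1$ the tangent space to $\mathcal X$ is the space of $3$-cocycles, and the tangent space to the orbit is the space of $3$-coboundaries.

The adjoint action is $\ad(h)a=h_{(1)}aS(h_{(2)})$. It makes $H$, and each block of $H$, an algebra in the category of $H$-modules.

\subsection{}\label{fact} An $R$-matrix $R$ of $H$ defines a homomorphism $\pi_R:D(H)\to H$ from the Drinfeld double. This map is the identity on $H$ and determines $R$. The pair $(H,R)$ is factorizable if and only if
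$$(\pi_R\otimes\pi_{R_{21}^{-1}})\circ\Delta:\ D(H)\to H\otimes H$$
is an isomorphism of algebras (see [Sc]). This isomorphism takes $H$ to $\Delta(H)$ and $\pi_R$ to $\id\otimes\eps$.

Put $\sO=\Ext^*_H(\BC,\BC)$ and $\sT=\Ext^*_{H\otimes H}(\BC,\BC)=\sO\otimes\sO$. A finite dimensional Hopf algebra of characteristic zero has no nonzero primitive elements. Applying this to $H^*$, we get $(\Ker\eps)^2=\Ker\eps$, that is, $\sO^1=0$.

\subsection{}\label{small} Let $\fg$ be a simple Lie algebra and $q$ a primitive $l$-th root of unity. We assume that $l$ is odd, larger than the Coxeter number, prime to the determinant of the Cartan matrix, and prime to $3$ in type $G_2$. For $sl_2$ this allows every odd $l\ge3$.

The small quantum group $\fu_q(\fg)$ has generators $E_i,F_i,K_i$, with $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$. It is factorizable (see [Ly]). It is the quotient of the De Concini--Kac algebra by the central elements $E_\alpha^l,F_\alpha^l,K_i^l-1$ (see [DK]).

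It is also a normal Hopf subalgebra of Lusztig's algebra $U$ with divided powers, so $U$ acts on its cohomology. By [GK] the $U$-module $\sO^2$ is the Frobenius pull-back of the adjoint representation of $\fg$. In particular it is simple.

\subsection{}\label{modules} Let $\fu=\fu_q(sl_2)$, graded by $\deg E=2$, $\deg F=-2$, $\deg K=0$. As in [Os], we use $\BZ$-graded modules on whose component of degree $i$ the element $K$ acts by $q^i$. The simple module of highest weight $\lambda$ is $L(\lambda)$. Put $\one=L(0)$, $\psi=L(l-2)$, and
$$\varphi_n=\one\otimes L(nl)\ \ (n\text{ even}),\qquad \varphi_n=\psi\otimes L(nl)\ \ (n\text{ odd}).$$
Here $L(nl)$ is the trivial module placed in degree $nl$. Thus $\varphi_1=L(2l-2)$ and $\varphi_{-1}=L(-2)$.

The symbol $\Ext$ refers to ungraded modules. A class in $\Ext^n(X,\BC)$ has {\em weight} $j$ if it comes from a graded extension of $X$ by $L(j)$. We need three standard facts (see [Xi] and [Os, 3.9]).

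(a) The module $\psi\otimes\psi$ is the sum of $\one$ and a projective module. Hence $\varphi_m\otimes\varphi_n$ is the sum of $\varphi_{m+n}$ and a projective module.

(b) The block $A$ of $\fu$ containing $\one$ has the two simple modules $\one,\psi$, and is Morita equivalent to $\Lambda(\BC^2)\rtimes\BZ/2$. So the Yoneda algebra of $\one\oplus\psi$ is $\BC[a,b]\rtimes\BZ/2$, with $a,b$ of cohomological degree one. In particular $\sO=\BC[a,b]^{\rm even}$, and $\Ext^n(\varphi_m,\BC)$ has dimension $n+1$ if $m+n$ is even and vanishes otherwise. The product of two nonzero composable classes between simple modules is nonzero.

(c) The weights of $\Ext^1(\varphi_{\pm1},\BC)$ are $0$ and $\pm2l$. The classes $x=a^2$ and $y=b^2$ in $\sO^2$ have weights $2l$ and $-2l$.

\subsection{}\label{ostrik} We use the following theorem of Ostrik ([Os, 4.10.2 and 5.3.4], the case $j=0$). {\em Under the adjoint action there is an isomorphism of graded modules}
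$$A\simeq\one\oplus\one\oplus\varphi_1\oplus\varphi_{-1}\oplus(\text{a projective module}).$$
Let $pr_\pm:A\to\varphi_{\pm1}$ be the projections.

\subsection{}\label{frob} Since $\fu$ is unimodular, it has an integral $\lambda\in\fu^*$ with $\lambda(hh')=\lambda(h'S^2(h))$. This functional has degree zero and is invariant under the adjoint action. The pairing $\lambda(hh')$ is nondegenerate on $\fu$, and hence on $A$. It realizes the autoduality of the adjoint representation (see [LM]).

\section{The adjoint complex}

In this section $H$ is any factorizable Hopf algebra, and $A$ is either $H$ itself or the block containing the trivial module. The unit of $A$ is denoted by $e$.

\subsection{} We identify $H\otimes H$-modules with bimodules by $(h\otimes h')v=hvS(h')$. For a left module $X$ and a bimodule $Y$, we make $X\otimes Y$ a bimodule by the diagonal left action and the right action on $Y$.

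The bimodule $X\otimes H$ is induced from the $\Delta(H)$-module $X$. Indeed, a $\Delta(H)$-linear map $f:X\to Y$ extends uniquely to the bimodule map $v\otimes h\mapsto f(v)h$.

\subsection{}\label{bar} Let $B$ be the bar complex of the augmented algebra $A$, so that $B_m=A^{\otimes m}$ and
\begin{multline*}
\partial(a_1\otimes\dots\otimes a_m)=\eps(a_1)\,a_2\otimes\dots\otimes a_m
+\sum_{i=1}^{m-1}(-1)^ia_1\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_m\\
+(-1)^m\eps(a_m)\,a_1\otimes\dots\otimes a_{m-1}.
\end{multline*}
It is a complex of $H$-modules under the adjoint action.

{\bf Lemma.} {\em $\DY^*(H)$ is the cohomology of $\Hom_H(B,\BC)$.}

{\bf Proof.} The theorem of [GHS], in the form given in [FGS], says that $\DY^*(H)$ is the relative Ext group $\Ext^*_{D(H),H}(\BC,\BC)$. By \ref{fact} this is $\Ext^*_{H\otimes H,\Delta(H)}(\BC,\BC)$.

Let $P_m=B_m\otimes A$ be the bar resolution of the right $A$-module $\BC$. Its differentials are bimodule maps, and $P_m$ is a direct summand of the induced bimodule $B_m\otimes H$. The subalgebra $\Delta(H)$ acts on $P_m$ by the adjoint action on all $m+1$ factors. So it commutes with the contracting homotopy $v\mapsto\pm v\otimes e$.

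Thus $P$ is a relatively projective resolution of $\BC$. Since $P\otimes_H\BC=B$, we have $\Hom_{H\otimes H}(P,\BC)=\Hom_H(B,\BC)$. $\Box$

\subsection{} The terms of $P$ are projective as right modules. Hence adjunction gives $\sT=\Ext^*_H(B,\BC)$. Filtering $B$ by the subcomplexes $B_{<m}$, we obtain a first quadrant spectral sequence
\begin{equation}\label{ss}
\cE_1^{m,n}=\Ext^n_H(A^{\otimes m},\BC)\ \Longrightarrow\ \sT^{m+n},\qquad \cE_2^{m,0}=\DY^m(H).
\end{equation}
The corresponding filtration $\cF^m\subset\sT$ consists of the classes which lift to $\Ext^*_H(B/B_{<m},\BC)$. The restriction of such a lift to the lowest term $A^{\otimes m}$ will be called a {\em symbol} of the class. It is an element of $\cE_1^{m,*}$ which represents the image of the class in $\cF^m/\cF^{m+1}=\cE_\infty^{m,*}$.

\subsection{}\label{mult} {\bf Lemma.} {\em (a) We have $\cF^m\cF^{m'}\subset\cF^{m+m'}$. Up to sign, the tensor product of symbols of two classes is a symbol of their product.

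(b) The ideal $\fp=\cF^1$ is the kernel of the multiplication $\sO\otimes\sO\to\sO$. The symbol of $g\otimes1\in\cF^0$ is $g$.}

{\bf Proof.} Deconcatenation defines chain maps $\delta:B\to B\otimes B$ and $\delta:P\to B\otimes P$. Let $\alpha:B\to\BC[n]$ be a morphism in the derived category of $H$-modules. Then $(\alpha\otimes\id)\delta:P\to P[n]$ is a morphism in the derived category of bimodules, and it represents the class in $\sT$ corresponding to $\alpha$.

By coassociativity, composition of such morphisms corresponds to the convolution $(\alpha\otimes\alpha')\delta$, up to sign and order. The order is immaterial, because $\sT$ is graded commutative. Now $\delta$ induces a map
$$B/B_{<m+m'}\to B/B_{<m}\otimes B/B_{<m'},$$
which is the identity on the lowest terms. This proves (a).

Restricting $\alpha$ to $B_0=\BC$ amounts to restricting the corresponding class along $\Delta:H\to H\otimes H$. The latter map sends both $g\otimes1$ and $1\otimes g$ to $g$. This proves (b). $\Box$

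\subsection{}\label{h2} {\bf Proposition.} {\em For $H=\fu_q(\fg)$ we have $\DY^2(H)=0$.}

{\bf Proof.} Take $A=H$. Since $\sO^1=0$, no differential of (\ref{ss}) reaches $\cE_2^{2,0}$. So $\DY^2(H)=\cF^2\cap\sT^2$.

This space lies in $\fp\cap\sT^2=\{g\otimes1-1\otimes g\mid g\in\sO^2\}$, on which restriction to $1\otimes H$ is injective. That restriction takes the class of an invariant cocycle $c:H\otimes H\to\BC$ to its ordinary cohomology class. Hence $\DY^2(H)$ is isomorphic to the subspace $W\subset\sO^2$ of classes represented by $\ad$-invariant cocycles.

Since $H$ is normal in $U$, the subspace $W$ is stable under $U$. By \ref{small} it suffices to show that $W\neq\sO^2$.

Fix a simple root, and put $w=K_i^{-1}E_i$ and $s(c)=c(w\otimes w^{l-1})$. Since $\eps(w)=0$ and $w^l=0$, the functional $s$ vanishes on coboundaries. We have
$$\ad(E_i)w=0,\qquad\ad(E_i)K_i^{-1}=(q_i^2-1)w,$$
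where $K_iE_iK_i^{-1}=q_i^2E_i$ and $q_i^2\ne1$. So for an invariant $c$ we get
$$0=c\bigl(E_i\cdot(K_i^{-1}\otimes w^{l-1})\bigr)=(q_i^2-1)\,s(c).$$
Thus $s$ vanishes on $W$.

On the other hand, impose on the De Concini--Kac algebra all the relations of $H$, but replace $E_i^l=0$ by $E_i^l\cdot\Ker\eps=0$. By the PBW theorem the result is an extension of $H$ by the one-dimensional ideal $\BC E_i^l$. In this extension $w^l\ne0$, so its cocycle satisfies $s(c)\ne0$. $\Box$

\section{The principal block modulo projective modules}

In this section and the next, $H=\fu$ and $A$ is the block containing $\one$.

\subsection{} Let $\cD$ be the category of graded modules which are finite direct sums of modules $\varphi_n$ and projective modules. By \ref{modules}(a) it is closed under tensor products. The morphisms factoring through projective modules form a tensor ideal; let $\overline\cD$ be the quotient.

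The modules $\varphi_n$ are simple and not projective. So $\overline\cD$ is semisimple, with simple objects $\varphi_n$ and with $\varphi_m\otimes\varphi_n\simeq\varphi_{m+n}$. Since $H^3(\BZ,\BC^*)=0$, it is monoidally equivalent to the category of finite dimensional $\BZ$-graded vector spaces. We fix such an equivalence, under which $\varphi_n$ is a line in degree $n$.

By \ref{ostrik} the algebra $A$ lies in $\cD$. Its image in $\overline\cD$ is an ordinary graded augmented algebra $\Gamma$.

\subsection{}\label{ext} {\bf Proposition.} {\em We have
$$\Gamma\simeq\BC\langle\xi,\eta\rangle/(\xi^2,\ \eta^2,\ \xi\eta-c\,\eta\xi)$$
for some $c\ne0$, where $\xi$ and $\eta$ span the summands $\varphi_1$ and $\varphi_{-1}$.}

{\bf Proof.} By \ref{ostrik} we have $\dim\Gamma_0=2$ and $\dim\Gamma_{\pm1}=1$, and the other components vanish.

The algebra $\Gamma_0$ is a quotient of the algebra of invariants of degree zero in $A$. These invariants form a subalgebra of the center of the block $A$. Hence $\Gamma_0$ is local.

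A monoidal functor preserves nondegenerate pairings. So by \ref{frob} the algebra $\Gamma$ has a Frobenius form of degree zero. It remains to apply Lemma \ref{lem1}. $\Box$

\subsection{}\label{e2} {\bf Corollary.} {\em Let $n>0$. Then $\dim\cE_2^{m,n}=(m+1)(n+1)$ if $m+n$ is even, and $\cE_2^{m,n}=0$ otherwise.}

{\bf Proof.} For $n>0$ the functor $\Ext^n(-,\BC)$ factors through $\overline\cD$. The image of $B$ in $\overline\cD$ is the bar complex of $\Gamma$. Since $\overline\cD$ is semisimple, this complex is homotopy equivalent to its homology.

By Lemma \ref{lem1} the homology in degree $m$ has a basis of cycles $z_{ij}$, $i+j=m$. We regard $z_{ij}$ as a morphism $\varphi_{i-j}\to A^{\otimes m}$ in $\overline\cD$. Pull-back along these morphisms gives an isomorphism
\begin{equation}\label{row}
\cE_2^{m,n}\simeq\bigoplus_{i+j=m}\Ext^n(\varphi_{i-j},\BC).
\end{equation}
Now use \ref{modules}(b). $\Box$

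\subsection{}\label{domain} {\bf Lemma.} {\em Let $V,V'$ be tensor products of modules $\varphi_n$. Let $\alpha\in\Ext^i(V,\BC)$ and $\beta\in\Ext^j(V',\BC)$ be nonzero, with $i,j>0$. Then $\alpha\otimes\beta\neq0$.}

{\bf Proof.} Up to grading and projective summands, each of $V$, $V'$, $V\otimes V'$ is $\one$ or $\psi$. By \ref{modules}(a) tensoring with $V$ is an autoequivalence of the stable category, so $\id_V\otimes\beta\ne0$. Up to sign, $\alpha\otimes\beta$ is the Yoneda product of $\alpha$ and $\id_V\otimes\beta$. It is nonzero by \ref{modules}(b). $\Box$

\section{The proof of the main theorem}

\subsection{}\label{parity} By Corollary \ref{e2}, the terms $\cE_2^{m,n}$ of odd total degree lie in the row $n=0$. So every nonzero differential $d_r$, $r\geq2$, starts in even total degree and ends in that row. Moreover $\sT$ vanishes in odd degrees. We draw three conclusions.

(a) $\cE_\infty^{m,n}$ is a subspace of $\cE_2^{m,n}$ for $n>0$.

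(b) $\DY^{2k}(\fu)=\cE_\infty^{2k,0}=\cF^{2k}\cap\sT^{2k}$.

(c) All of $\cE_2^{2k+1,0}$ is killed by differentials, and therefore
$$\dim\DY^{2k+1}(\fu)=\sum_{n=1}^{2k}(2k-n+1)(n+1)-\dim\sT^{2k}+\dim\DY^{2k}(\fu).$$

\subsection{}\label{symb} Put
$$X=x\otimes1-1\otimes x,\qquad Y=y\otimes1-1\otimes y.$$
These classes lie in $\cF^1$. By Proposition \ref{h2} and \ref{parity}(b) they do not lie in $\cF^2$. Hence they have nonzero symbols $\sigma,\tau\in\Ext^1(A,\BC)$, of weights $2l$ and $-2l$.

By \ref{ostrik} we have $\Ext^1(A,\BC)=\Ext^1(\varphi_1\oplus\varphi_{-1},\BC)$. Comparing weights by \ref{modules}(c), we find
$$\sigma=\alpha\circ pr_+,\qquad\tau=\beta\circ pr_-,$$
with nonzero $\alpha\in\Ext^1(\varphi_1,\BC)$ and $\beta\in\Ext^1(\varphi_{-1},\BC)$.

\subsection{}\label{key} {\bf Lemma.} {\em Let $Q=\sum_{i+j=m}(g_{ij}\otimes1)X^iY^j$, where the classes $g_{ij}\in\sO$ are not all zero. Then $Q\notin\cF^{m+1}$.}

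{\bf Proof.} The case $m=0$ is Lemma \ref{mult}(b), so let $m>0$. The ideal $\cF^{m+1}$ is graded, so we may assume that all $g_{ij}$ have the same cohomological degree $d$. By Lemma \ref{mult} the class $Q$ lies in $\cF^m$ and has the symbol
$$\sum_{i+j=m}\pm\,\sigma^{\otimes i}\otimes\tau^{\otimes j}\otimes g_{ij}\ \in\ \cE_1^{m,m+d}.$$

Pull this symbol back along a cycle $z_{ij}$. The cycle is a combination of words with $i$ letters $\xi$ and $j$ letters $\eta$, and the word $\xi^{\otimes i}\otimes\eta^{\otimes j}$ has coefficient $1$. By \ref{symb} only this word contributes. The result is $\pm\,\alpha^{\otimes i}\otimes\beta^{\otimes j}\otimes g_{ij}$, which is nonzero for $g_{ij}\ne0$ by Lemma \ref{domain}.

By (\ref{row}) the symbol has nonzero image in $\cE_2^{m,m+d}$. By \ref{parity}(a) its image in $\cE_\infty^{m,m+d}$ is nonzero too. $\Box$

\subsection{} We prove part (i). Suppose that $k\ge1$ and $0\ne f\in\cF^{2k}\cap\sT^{2k}$. By Lemma \ref{lem2} there are an integer $m<2k$, an element $t\in\sT$, and a class $Q$ as in Lemma \ref{key}, such that $tf-Q\in\fp^{m+1}$.

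By Lemma \ref{mult} both $tf$ and $\fp^{m+1}$ lie in $\cF^{m+1}$. Hence $Q\in\cF^{m+1}$, contrary to Lemma \ref{key}. So $\DY^{2k}(\fu)=0$ by \ref{parity}(b).

\subsection{} We prove part (ii). Since $\sT=\sO\otimes\sO$, we have
$$\dim\sT^{2k}=\sum_{0\le n\le2k,\ n\text{ even}}(2k-n+1)(n+1).$$
Substitute this and part (i) in \ref{parity}(c). For $k\ge1$ the terms with even $n>0$ cancel, and we are left with
$$\sum_{r=1}^k(2k-2r+2)\cdot2r-(2k+1)=\tfrac23k(k+1)(k+2)-(2k+1).$$
For $k=0$, \ref{parity}(b) and (c) give $\DY^0(\fu)=\BC$ and $\DY^1(\fu)=0$. The Main theorem is proved. $\Box$

\section{Deformations in arbitrary rank}

We prove Theorem \ref{thm2}. Part (i) follows from part (ii), Proposition \ref{h2} and Lemma \ref{lem3}. So let $(H,R)$ be factorizable, and suppose that $M=R_{21}R$ has infinite order.

\subsection{}\label{rigid} {\bf Lemma.} {\em The point $R$ is isolated in the scheme of $R$-matrices of $H$.}

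{\bf Proof.} A tangent vector at $R$ gives a first order deformation of $\pi_R$ which is constant on $H$. This is a derivation $D(H)\to H$, where $D(H)$ acts on $H$ through $\pi_R$. It vanishes on $H$ and on $(\Ker\pi_R)^2$.

By \ref{fact} the ideal $\Ker\pi_R=H\otimes\Ker\eps$ equals its square. Since $D(H)=H\oplus\Ker\pi_R$, the derivation is zero. $\Box$

\subsection{}\label{central} {\bf Lemma.} {\em The element $M^2$ commutes with $C^2(H)$.}

{\bf Proof.} Let $v$ be the Drinfeld element. Then $M=\Delta(v)^{-1}(v\otimes v)$, and the two factors commute. Also $v^2=gz$, where $g=vS(v)^{-1}$ is group-like and $z=vS(v)$ is central. Hence $M^2=\Delta(z)^{-1}(z\otimes z)$. $\Box$

\subsection{} The structure constants of $H$ and the coordinates of $R^{\pm1}$ generate a finitely generated field. By Cassels' theorem [Ca] this field embeds into some $\BQ_p$ in such a way that all of these numbers lie in $\BZ_p$. The assertions to be proved are insensitive to extension of the ground field. So we may work over $\BQ_p$, with a lattice $H_{\BZ_p}$. The groups of units of its tensor powers are profinite.

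We use the following theorem (see [Dr, \S4] and [Ih]). There is a continuous homomorphism $\gamma\mapsto(\chi(\gamma),f_\gamma)$ from $\operatorname{Gal}(\overline\BQ/\BQ)$ to the profinite Grothendieck--Teichm\"uller group. Here $\chi$ is the cyclotomic character, and $f_\gamma$ lies in the free profinite group on two generators. The defining relations of the Grothendieck--Teichm\"uller group are identities in profinite braid groups. They imply that
$$\Phi_\gamma=f_\gamma(M\otimes1,\ 1\otimes M),\qquad R_\gamma=R\,M^{(\chi(\gamma)-1)/2}$$
satisfy the pentagon and hexagon equations for the same coproduct. Note that $(R_\gamma)_{21}R_\gamma=M^{\chi(\gamma)}$.

Choose $\gamma$ such that the $p$-component of $\chi(\gamma)$ has infinite order, and put $\gamma_i=\gamma^{i!}$. Then $\gamma_i\to1$, so $\Phi_{\gamma_i}\to1$ and $R_{\gamma_i}\to R$ in the $p$-adic topology.

\subsection{} {\bf Lemma.} {\em For large $i$ the associator $\Phi_{\gamma_i}$ does not lie in the orbit $\mathcal G\cdot1$.}

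{\bf Proof.} Suppose that it does for infinitely many $i$, and keep only these $i$. In characteristic zero the map from $\mathcal G$ onto its orbit is smooth. By the implicit function theorem over $\BQ_p$, for large $i$ there are $J_i\in\mathcal G(\BQ_p)$ with $J_i\to1$ and $\Phi_{\gamma_i}=J_i\cdot1$.

Twisting by $J_i^{-1}$ preserves the coproduct and trivializes the associator. So $(J_i)_{21}^{-1}R_{\gamma_i}J_i$ is an ordinary $R$-matrix of $H$. These $R$-matrices tend to $R$, so by Lemma \ref{rigid} they equal $R$ for large $i$. Consequently $M=J_i^{-1}M^{\chi(\gamma_i)}J_i$. Squaring and using Lemma \ref{central}, we get $M^{2(\chi(\gamma_i)-1)}=1$.

Some positive power of $M$ is congruent to $1$ modulo $p^2$. It is different from $1$, so it topologically generates a group isomorphic to $\BZ_p$. Hence the $p$-component of $\chi(\gamma_i)$ is $1$. This contradicts the choice of $\gamma$. $\Box$

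\subsection{} Zariski open sets are $p$-adically open. So the Lemma shows that the orbit $\mathcal G\cdot1$ contains no Zariski neighbourhood of $1$ in $\mathcal X$. This is the first assertion of part (ii).

If $\DY^3(H)$ were zero, then by \ref{assoc} the smooth subvariety $\mathcal G\cdot1$ would have the same tangent space at $1$ as $\mathcal X$. It would then contain such a neighbourhood. This proves Theorem \ref{thm2}. $\Box$

\section{Three lemmas}

Here we collect the elementary statements quoted above.

\subsection{}\label{lem1} Let $\Gamma=\Gamma_{-1}\oplus\Gamma_0\oplus\Gamma_1$ be a graded augmented algebra with $\Gamma_1=\BC\xi$, $\Gamma_{-1}=\BC\eta$ and $\dim\Gamma_0=2$. Suppose that $\Gamma_0$ is local and that $\Gamma$ has a Frobenius form of degree zero.

{\bf Lemma.} {\em The algebra $\Gamma$ is generated by $\xi,\eta$ with relations $\xi^2=\eta^2=0$, $\xi\eta=c\,\eta\xi$, for some $c\neq0$. The homology of its bar complex in degree $m$ has the basis
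$$z_{ij}=\sum_{\omega}(-c)^{\operatorname{inv}(\omega)}\,\omega,\qquad i+j=m.$$
Here $\omega\in\Gamma^{\otimes m}$ runs through the words with $i$ letters $\xi$ and $j$ letters $\eta$, and $\operatorname{inv}(\omega)$ counts the pairs of letters in which $\eta$ precedes $\xi$.}

{\bf Proof.} Let $\zeta$ span the maximal ideal of $\Gamma_0$. It is nilpotent, so it annihilates the lines $\Gamma_{\pm1}$ on both sides. We have $\xi^2=\eta^2=0$ for reasons of degree. The products $\xi\eta$ and $\eta\xi$ lie in the augmentation ideal, so they are multiples of $\zeta$. They are nonzero because the Frobenius pairing is nondegenerate. This gives the presentation.

The three relations form a quadratic Gr\"obner basis, so $\Gamma$ is Koszul. Its bar homology in degree $m$ is therefore the subspace of $(\BC\xi\oplus\BC\eta)^{\otimes m}$ killed by all multiplications of adjacent factors. The elements $z_{ij}$ form a basis of this subspace. $\Box$

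\subsection{}\label{lem2} Let $\sO=\BC[a,b]^{\rm even}$ and $\sT=\sO\otimes\sO$, and let $\fp$ be the kernel of the multiplication $\sT\to\sO$. Put $X=a^2\otimes1-1\otimes a^2$ and $Y=b^2\otimes1-1\otimes b^2$.

{\bf Lemma.} {\em Let $f\in\sT$ be nonzero and homogeneous of degree $2k>0$. Then there are $m<2k$, $t\in\sT$, and $g_{ij}\in\sO$ not all zero, such that}
$$tf-\sum_{i+j=m}(g_{ij}\otimes1)X^iY^j\in\fp^{m+1}.$$

{\bf Proof.} The functions $a^2,b^2$ are \'etale coordinates on the open subset $ab\ne0$ of $\operatorname{Spec}\sO$. So $\sT_\fp$ is a regular local ring with parameters $X,Y$, and the fraction field of $\sO\otimes1$ maps isomorphically onto its residue field. Let $m$ be the order of $f$ in this ring. Writing out the leading form of $f$ and clearing denominators, we obtain $t$ and the $g_{ij}$.

It remains to show that $m<2k$. Regard $f$ as a polynomial $f(v,v')$ on $\BC^2\times\BC^2$, even in each of $v$ and $v'$. If $m\ge2k$, it vanishes to order at least $2k$ along $v=v'$. Being homogeneous of degree $2k$, it then has the form $g(v-v')$. But
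$$g(2v)=f(v,-v)=f(v,v)=0,$$
so $f=0$, a contradiction. $\Box$

\subsection{}\label{lem3} {\bf Lemma.} {\em For $\fu_q(\fg)$ the element $M=R_{21}R$ has infinite order.}

{\bf Proof.} Let $v,v'$ be the highest weight vectors of the Verma modules over $\fu_q(\fg)$ with highest weights $\alpha_i$ and $-\alpha_i$. Then $E_iF_iv\neq0$ and $E_iF_iv'\ne0$. Consider the weight space spanned by $F_iv\otimes v'$ and $v\otimes F_iv'$.

On this plane $R$ and $R_{21}$ act by triangular matrices of opposite types, and neither matrix is diagonal. So $M$ is not a scalar there.

The diagonal entries come from the Cartan part of $R$, which acts on a tensor product of vectors of weights $\nu,\nu'$ by $q^{\pm(\nu,\nu')}$. Let $\mu$ be the eigenvalue of $M$ on $v\otimes v'$. Since the two highest weights add up to zero, the determinant of $M$ on the plane is $\mu^2$.

Finally $M$ commutes with $\Delta(F_i)$, so $\Delta(F_i)(v\otimes v')$ is an eigenvector with eigenvalue $\mu$. Hence $M$ acts on the plane by a Jordan block of size two. $\Box$

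\end{document}
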